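\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\e{\mathbf{E}}
\newcommand\f{\mathbf{F}}
\newcommand\ph[3]{{}_{r+4}\phi_{s+3}\left[\begin{matrix}#1\\#2\end{matrix};q,#3\right]}

\begin{document}
\title[A short proof of a quadratic formula]
{A short proof of a quadratic formula for basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quadratic formula of Guo, Ishikawa, Tagawa and Zeng,
which involves six basic hypergeometric series. A single contiguous relation shows
that three of these series are, up to explicit factors, the differences of the other
three. The formula thereby becomes the identity $X(Y-Z)+Y(Z-X)+Z(X-Y)=0$.
\end{abstract}

\maketitle

\section{Introduction}
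Our notation is that of Gasper and Rahman~\cite{GR}. For an integer $n\geq 0$, put
\[
(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)
\quad\text{and}\quad
(a_1,\dots,a_r;q)_n=(a_1;q)_n\cdots(a_r;q)_n.
\]
We regard the \emph{basic hypergeometric series}
\[
{}_{r}\phi_{s}\left[\begin{matrix}a_1,\dots,a_r\\ b_1,\dots,b_s\end{matrix};q,z\right]
=\sum_{n=0}^{\infty}\frac{(a_1,\dots,a_r;q)_n}{(q,b_1,\dots,b_s;q)_n}
\Bigl((-1)^nq^{\binom n2}\Bigr)^{1+s-r}z^n
\]
as a formal power series in $z$. As usual, values of the parameters for which a
denominator vanishes are excluded.

The subject of this note is the following formula~\cite[Theorem~1.1]{GITZ}.
It specializes to a quadratic relation among Askey--Wilson polynomials, which is
used in~\cite{GITZ} to evaluate determinants and Pfaffians of Mehta--Wang type.

\begin{theorem}[Guo--Ishikawa--Tagawa--Zeng]\label{thm}
For $r,s\geq 0$, $a,b,c,d,q\in\C$, $\e=(e_1,\dots,e_r)\in\C^r$ and
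$\f=(f_1,\dots,f_s)\in\C^s$, there holds
\begin{equation}\label{main}
\begin{aligned}
&(a-b)(a-c)(bc-d)(1-d)\,
\ph{bc/a,bc/q^2,c,d/q,\e}{a/q,b/q,bc/d,\f}{z}\\
&\hspace{8em}\times
\ph{bc/a,bc,c,dq,\e q}{aq,bq,bc/d,\f q}{q^{s-r}z}\\
&=(a-d)(1-b)(1-c)(bc-ad)\,
\ph{bc/a,bc/q^2,c/q,d,\e}{a/q,b,bc/(dq),\f}{z}\\
&\hspace{8em}\times
\ph{bc/a,bc,cq,d,\e q}{aq,b,bcq/d,\f q}{q^{s-r}z}\\
&\quad-(1-a)(b-d)(c-d)(a-bc)\,
\ph{bc/(aq),bc/q^2,c,d,\e}{a,b/q,bc/(dq),\f}{z}\\
&\hspace{8em}\times
\ph{bcq/a,bc,c,d,\e q}{a,bq,bcq/d,\f q}{q^{s-r}z}.
\end{aligned}
\end{equation}
\end{theorem}

By Abel's limit theorem, this identity of power series also holds numerically at
every $z$ where the six series converge.

The only earlier proof known to us is the original one. It expands the three
products and cancels the terms of the resulting convolution in pairs, by means of a
polynomial identity in seven variables. Other sums of products of basic
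hypergeometric series occur in the duality relations of \cite{BJ,KKK,KZ}, but
Kalmykov, Karp and Kuznetsov~\cite{KKK} describe \eqref{main} as apparently
unrelated.

We show that \eqref{main} is an immediate consequence of a \emph{linear} relation,
so that no product has to be expanded. The linear relation is essentially a
contiguous relation of Guo and Zeng~\cite{GZ} (see Remark~\ref{credit}). What we
add is the observation that \eqref{main} has a cyclic symmetry, and that this
relation turns the second series of each product into the difference of the first
series of the other two products.

Section~2 contains the whole proof, including that of the contiguous relation.
In Section~3, we compare it with the proof in~\cite{GITZ} and explain the
cancellation found there.

\section{Proof of Theorem \ref{thm}}
Every coefficient in \eqref{main} is a rational function of $a,b,c,d,q,\e,\f$.
We may therefore treat these parameters as indeterminates, and specialize them once
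\eqref{main} is proved. Factor $w=bc$ as $x_iy_i$ in the three ways
\[
(x_1,y_1)=(d,bc/d),\qquad (x_2,y_2)=(c,b),\qquad (x_3,y_3)=(bc/a,a),
\]
and set
\[
t_i=x_i+y_i,\qquad P_i(u)=(1-x_iu)(1-y_iu)=(1+wu^2)-t_iu.
\]
For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, let $\lambda_i=(t_k-t_j)P_i(1)$
and
\begin{align*}
U_i&=\ph{w/q^2,x_i/q,x_j,x_k,\e}{y_i,y_j/q,y_k/q,\f}{z},\\
V_i&=\ph{w,x_iq,x_j,x_k,\e q}{y_i,y_jq,y_kq,\f q}{q^{s-r}z}.
\end{align*}
The three products of series in \eqref{main} are, in order, $U_1V_1$, $U_2V_2$ and
$U_3V_3$. Since
\begin{gather*}
t_3-t_2=\frac{(a-b)(a-c)}{a},\qquad
t_1-t_3=\frac{(a-d)(bc-ad)}{ad},\\
t_2-t_1=-\frac{(b-d)(c-d)}{d},
\end{gather*}
their coefficients, signs included, are $-ad\lambda_1$, $ad\lambda_2$ and
$ad\lambda_3$. Thus \eqref{main} says that
\begin{equation}\label{sym}
\lambda_1U_1V_1+\lambda_2U_2V_2+\lambda_3U_3V_3=0.
\end{equation}
We claim that
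\begin{equation}\label{lin}
U_j-U_k=Kz\,\lambda_iV_i,
\quad\text{where}\quad
K=\frac{(-1)^{s-r}(w/q^2;q)_2\,(\e;q)_1}{q\,(y_1/q,y_2/q,y_3/q;q)_2\,(\f;q)_1}.
\end{equation}
As $K$ is nonzero and independent of $i$, this gives \eqref{sym}, because
\[
Kz\sum_{i=1}^3\lambda_iU_iV_i=U_1(U_2-U_3)+U_2(U_3-U_1)+U_3(U_1-U_2)=0.
\]

It remains to check \eqref{lin}. Neither side has a constant term, so we compare
the coefficients of $z^{n+1}$ for $n\geq 0$. Write
$\varepsilon_n=\bigl((-1)^nq^{\binom n2}\bigr)^{s-r}$. From
\[
\frac{(x_j/q;q)_{n+1}}{(y_j;q)_{n+1}}=\frac{(x_j;q)_n\,P_j(1/q)}{(y_j/q;q)_{n+2}},
\qquad
\frac{(x_k;q)_{n+1}}{(y_k/q;q)_{n+1}}=\frac{(x_k;q)_n\,P_k(q^n)}{(y_k/q;q)_{n+2}},
\]
we see that the coefficient of $z^{n+1}$ in $U_j$ is $T\,P_j(1/q)P_k(q^n)$, where
\[
T=\frac{(w/q^2,x_i,\e;q)_{n+1}\,(x_j,x_k;q)_n}
{(q,y_i/q,\f;q)_{n+1}\,(y_j/q,y_k/q;q)_{n+2}}\,\varepsilon_{n+1}.
\]
As $T$ is symmetric in $j$ and $k$, the coefficient in $U_k$ is
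$T\,P_k(1/q)P_j(q^n)$. Now
\begin{equation}\label{two}
\begin{aligned}
P_j(u)P_k(v)-P_k(u)P_j(v)&=(t_k-t_j)\bigl(u(1+wv^2)-v(1+wu^2)\bigr)\\
&=(t_k-t_j)(u-v)(1-wuv).
\end{aligned}
\end{equation}
Taking $u=1/q$ and $v=q^n$, we find that the coefficient of $z^{n+1}$ in $U_j-U_k$ is
\begin{align*}
&\frac{t_k-t_j}{q}\,(1-q^{n+1})(1-wq^{n-1})\,T\\
&\qquad=\frac{t_k-t_j}{q}\cdot
\frac{(w/q^2;q)_{n+2}\,(x_i,\e;q)_{n+1}\,(x_j,x_k;q)_n}
{(q;q)_n\,(y_i/q,\f;q)_{n+1}\,(y_j/q,y_k/q;q)_{n+2}}\,\varepsilon_{n+1}\\
&\qquad=K\lambda_i\,
\frac{(w,x_iq,x_j,x_k,\e q;q)_n}{(q,y_i,y_jq,y_kq,\f q;q)_n}\,
\varepsilon_n\,q^{(s-r)n}.
\end{align*}
In the last step we split off the first one or two factors of each $q$-shifted
factorial of length $n+1$ or $n+2$, and used
\[
\frac{1-x_i}{1-y_i/q}=\frac{P_i(1)}{(y_i/q;q)_2}
\quad\text{and}\quad
\varepsilon_{n+1}=(-q^n)^{s-r}\varepsilon_n.
\]
The result is the coefficient of $z^n$ in $K\lambda_iV_i$. This proves \eqref{lin},
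and with it the theorem. \qed

\begin{remark}\label{credit}
We claim no novelty for \eqref{lin} itself. For $r=s=0$ it is, term by term, the
well-poised contiguous relation \cite[(1.1)]{GZ} with
$(a_1,a_2,a_3,a_4)=(w/q^2,x_i,x_k/q,x_j/q)$, and the parameters $\e$ and $\f$ are
merely carried along. Guo and Zeng derive their relation from an equivalent form of
\eqref{two}. They use it, as do Gao and Guo~\cite{GG}, in inductive proofs of
terminating summations and transformations. A catalogue of contiguous relations
for basic hypergeometric series was compiled by Krattenthaler~\cite{Kr}.
\end{remark}

\section{Link to the original proof}
Let $u_{i,m}$ and $v_{i,m}$ be the coefficients of $z^m$ in $U_i$ and $V_i$, with
$v_{i,-1}=0$. The coefficient of $z^n$ on the left-hand side of \eqref{sym} is
\[
S_0+S_1+\dots+S_{n+1},\quad\text{where}\quad
S_m=\sum_{i=1}^3\lambda_i\,u_{i,m}\,v_{i,n-m}.
\]
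In this notation, the argument of \cite[Section~2]{GITZ} consists in showing that
$S_m=-S_{n+1-m}$. This is done by factoring $S_m$ completely, which requires the
identity \cite[(2.3)]{GITZ}. That identity factors a sum of three products, each of
ten binomials, and its verification is left to the reader or to a computer.
The proof above needs neither $S_m$ nor its factorization, and the place of that
identity is taken by \eqref{two}.

Relation \eqref{lin} also shows why the terms cancel in pairs. It gives
\[
K S_m=
\begin{vmatrix}
u_{1,m}&u_{2,m}&u_{3,m}\\
u_{1,n+1-m}&u_{2,n+1-m}&u_{3,n+1-m}\\
1&1&1
\end{vmatrix}
\qquad(0\leq m\leq n+1),
\]
and replacing $m$ by $n+1-m$ interchanges the first two rows.

\end{document}
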